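\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\EE}{\mathbb E}
\newcommand{\kk}{\Bbbk}
\newcommand{\As}{\mathsf A}
\newcommand{\GG}{\mathsf G}
\newcommand{\Kf}{\mathsf K}
\newcommand{\Hf}{\mathsf H}
\newcommand{\Wf}{\mathsf W}
\newcommand{\VV}{\mathsf V}
\newcommand{\GL}{\mathsf{GL}}
\newcommand{\SL}{\mathsf{SL}}
\newcommand{\St}{\mathsf{St}}
\newcommand{\TV}{\mathsf{TV}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fgl}{\mathfrak{gl}}
\newcommand{\fu}{\mathfrak u}
\newcommand{\spr}{\operatorname{sp}}
\newcommand{\ch}{\operatorname{ch}}

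\begin{document}
\title{A Sharp Burnside--Brauer Theorem and\\ Cutoff for Modular Tensor Product Markov Chains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\VV$ be a faithful $n$-dimensional representation of an arbitrary finite group over $\mathbb F_q$. We show that the Markov chain on simple modules given by tensoring with $\VV$ reaches stationarity by time $(1+o(1))\,n^2/\sin^2(\pi/q)$. The same bound holds for restricted Lie algebras and for small quantum groups of type $A$. It is sharp: as $n\to\infty$ there is a cutoff at this time for quantum $\fsl_n$ at any odd root of unity, for $\fsl_n$ in any prime characteristic, and for $\SL_n(q)$ in characteristic $p\ge n^3$. The proofs use no information about the dimensions of the simple modules. They locate the cutoff at a discrete version of the Douglas--Kazakov phase transition.
\end{abstract}

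\noindent\textbf{MSC Numbers (2020)}: 60J27, 20C20, 20G42, 17B50, 60B20

\section{Introduction}\label{intro}

Let $\As$ be the group algebra of a finite group, or more generally a finite-dimensional Hopf algebra, over an algebraically closed field $\kk$. Fix an $\As$-module $\VV$ of dimension $n$. The \emph{tensor product Markov chain} moves from a simple module $L$ to a composition factor $L'$ of $L\otimes\VV$ with probability
\begin{equation}\label{eq:chain}
\Kf(L,L')=\frac{[L\otimes\VV:L']\,\dim L'}{n\dim L}.
\end{equation}
The share $\pi(L)=[\As:L]\dim L/\dim\As$ of the regular module occupied by $L$ is a stationary distribution. To avoid parity problems we run the chain in continuous time, and write
\[
\Hf_t=e^{t(\Kf-\mathrm I)},\qquad d(t)=\max_L\|\Hf_t(L,\cdot)-\pi\|_{\TV}.
\]
The lazy chain is treated in Corollary \ref{C:lazy}.

Fulman \cite{Fu} studied these chains for complex representations. Benkart, Diaconis, Liebeck and Tiep \cite{BDLT} extended them to modular representations and quantum groups, and found rates of convergence in rank one and for $\SL_3(p)$. Their analyses start from explicit tables of the simple and projective modules. In higher rank there are no such tables, so that neither $\Kf$ nor $\pi$ can be written down. We show that the mixing time can be found exactly nonetheless.

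We consider three settings, each with a parameter $\ell\ge2$. In each, $n\ge2$ and $\VV$ is the natural $n$-dimensional module.
\begin{itemize}
\item[(G)] $\As=\kk\GG$, where $\GG$ is \emph{any} subgroup of $\GL_n(q)$, $q$ is a power of $p=\operatorname{char}\kk$, and $\ell=q$.
\item[(L)] $\As=\fu(\mathfrak g)$ is the restricted enveloping algebra of \emph{any} restricted Lie subalgebra $\mathfrak g\subseteq\fgl_n(\kk)$, and $\ell=p=\operatorname{char}\kk$.
\item[(Q)] $\As=\fu_\xi(\fsl_n)$ is the small quantum group at a complex root of unity $\xi$ of odd order $\ell\ge3$.
\end{itemize}
Throughout the paper,
\begin{equation}\label{eq:T}
T=\frac{n^2}{\sin^2(\pi/\ell)}.
\end{equation}

\begin{thm}\label{T:upper}
For every $\varepsilon>0$ there are constants $C,c>0$, depending only on $\varepsilon$, such that in each of the settings {\rm(G)}, {\rm(L)}, {\rm(Q)}, and for all $n$ and $\ell$,
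\[
d(t)\le C\,e^{-cnt/T}\qquad\text{for all } t\ge(1+\varepsilon)T .
\]
\end{thm}

The time $T$ cannot be lowered.

\begin{thm}\label{T:cutoff}
Let $\As$ be one of
\begin{itemize}
\item[{\rm(a)}] $\fu_\xi(\fsl_n)$, with $\xi$ of any odd order $\ell\ge3$;
\item[{\rm(b)}] $\fu(\fsl_n)$, in any prime characteristic $\ell=p$;
\item[{\rm(c)}] $\kk\SL_n(q)$, where $\ell=q$ is a power of a prime $p\ge n^3$.
\end{itemize}
Let $n\to\infty$, with $\ell$ fixed or varying with $n$. Then the chain has a cutoff at $T$:
\[
d(uT)\longrightarrow\begin{cases}1&\text{if } 0<u<1,\\ 0&\text{if } u>1.\end{cases}
\]
\end{thm}

For $q=p$, the condition in (c) can be weakened to $p/n^{3/2}\to\infty$ (Remark \ref{R:prime}). We do not prove a matching lower bound for $\SL_n(q)$ in smaller characteristic, and do not know whether one holds. Theorem \ref{T:upper} has no restriction on $p$.

Three features of these results deserve comment.

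\medskip\noindent(a) \emph{The Burnside--Brauer theorem.} The tensor powers of a faithful module contain every simple module as a composition factor \cite{Br}. It is natural to ask how many factors are needed before the simple modules appear in the correct proportions. Theorem \ref{T:upper} gives an answer for all finite groups which depends only on the dimension and the field of definition, and Theorem \ref{T:cutoff}(c) shows that this answer is sharp, constant included. A direct use of the eigenvalues gives only order $n^3q^2\log q$ (Remark \ref{R:naive}). For bounded $n$, the theorem gives order $q^2$, as in the examples of \cite{BDLT}.

\medskip\noindent(b) \emph{Cutoff with unknown transition probabilities.} The dimensions in \eqref{eq:chain} are among the main unknowns of modular representation theory. Lusztig's character formula can fail for primes exponentially large in $n$ \cite{Wi}. We work instead with Weyl modules, whose characters are known. Only coarse facts, such as the linkage principle, are used to pass to simple modules.

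\medskip\noindent(c) \emph{A phase transition.} The highest weight of a random Weyl factor at time $t$ is a configuration of $n$ non-colliding particles on $\ZZ$. For $t\ge n^2$ and $n$ large, their maximal density is about $\frac1\pi\arcsin(n/\sqrt t)$, and this equals $1/\ell$ exactly when $t=T$. After time $T$ the particles are sparse enough to be moved onto $\ell\ZZ$ at negligible cost. Weyl characters indexed by such configurations are divisible by the Steinberg character, and from there mixing is fast. Before time $T$ the repulsion of the particles can still be seen modulo $\ell$, and so in the block containing a composition factor. This picture guides the proofs but is not used in them.

\medskip
Section \ref{litrev} reviews related work. Section \ref{setup} introduces the chain on Weyl modules and treats the walk started at the Steinberg module. Section \ref{charlier} contains the analytic estimates. Theorems \ref{T:upper} and \ref{T:cutoff} are proved in Sections \ref{upper} and \ref{lower}. The Appendix (Section \ref{append}) states the facts from representation theory that we use, labelled (R1)--(R5).

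\section{Literature review and related results}\label{litrev}

\subsection{Tensor product chains and McKay graphs}
For complex representations the chain is diagonalized by the character table. Fulman \cite{Fu} used this to prove cutoffs for natural examples on symmetric and general linear groups. Larsen and Tiep \cite[Thm.~8.4]{LT} determined the order of the mixing time for every nontrivial complex irreducible character of a simple group of Lie type.

In the modular case the eigenvalues and eigenvectors come from Brauer characters \cite{GHR,BDLT}. In \cite{BDLT} it is shown that order $q^2$ steps are necessary and sufficient for the natural module of $\SL_2(q)$ when $q=p$, $p^2$ or $2^f$. That paper also obtains order $\ell^2$ for $\fu_\xi(\fsl_2)$, and an upper bound of order $p^2\log p$ for $\SL_3(p)$. The sharp bounds there rest on cancellation between different conjugacy classes. In general rank, Norris \cite{No} proved that the graph of the chain for $\SL_n(p)$ has diameter $\frac12(p-1)(n^2-n)$. By Theorem \ref{T:cutoff}, for large $p$ and $n$ the mixing time is about $2p/\pi^2$ times the diameter, far less than its square.

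\subsection{Non-colliding walks}
The Weyl factors of $\VV^{\otimes m}$, for a Poisson number $m$, form the Charlier ensemble; see Johansson \cite{Jo}. As time varies, they evolve as Poisson processes conditioned never to collide. This is the higher rank form of Pitman's $2M-X$ theorem found by K\"onig, O'Connell and Roch \cite{KOR} and O'Connell \cite{OC}. We derive the few formulas we need. The passage from Weyl modules to simple modules is an intertwining, and for the lower bound we use the coupling that Diaconis and Fill \cite{DF} attach to one.

\subsection{The Douglas--Kazakov transition}
Douglas and Kazakov \cite{DK} found that a Gaussian ensemble on a lattice behaves like its continuous counterpart until the semicircle density reaches the lattice density; see \cite{LM} for a rigorous account. Gross and Matytsin \cite{GM} explained the transition by Poisson summation and Laguerre polynomials. A related exact statement is Rains's theorem \cite{Ra} that the eigenvalues of the $m$th power of a Haar unitary $n\times n$ matrix are independent for $m\ge n$. The same threshold marks the end of the `ramp' in the spectral form factor of the Gaussian unitary ensemble \cite{BH,Ok}. Section \ref{charlier} adapts these calculations to the Poisson weight, using standard formulas for displacement operators \cite{CG}. The new ingredient is their connection with modular composition factors.

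\section{Basic setup and first examples}\label{setup}

\subsection{Basic setup}
We identify an element $f=\sum_Lc_L[L]$ of the real Grothendieck ring of $\As$ with the signed measure $L\mapsto c_L\dim L$, and put $\|f\|=\sum_L|c_L|\dim L$. A nonzero module $M$ gives a probability measure $\widehat M=[M]/\dim M$, and $\pi=\widehat\As$. Multiplication by $\widehat M$ on either side does not increase the norm. It fixes $\pi$, because the tensor product of a free module with any module is free. Since $\Hf_t(L,\cdot)=\widehat L\,e^{t(\widehat\VV-1)}$, the trivial module is the worst starting point, and
\begin{equation}\label{eq:d}
2d(t)=\|e^{t(\widehat\VV-1)}-\pi\|
\end{equation}
is non-increasing in $t$.

Restriction to a subgroup, or to a restricted Lie subalgebra, also does not increase the norm, and it takes free modules to free modules. Hence \emph{it suffices to prove Theorem {\rm\ref{T:upper}} for $\GL_n(q)$, $\fgl_n$ and $\fu_\xi(\fsl_n)$}. From now on $\As$ is one of these three, or one of the algebras in Theorem \ref{T:cutoff}.

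A \emph{configuration} is a vector $x=(x_1>\dots>x_n\ge0)$ of integers. Put $\delta=(n-1,\dots,1,0)$ and
\[
s_x(z_1,\dots,z_n)=\frac{\det(z_i^{x_j})}{\det(z_i^{\delta_j})},\qquad \Delta(x)=s_x(1,\dots,1).
\]
So $s_x$ is the character of the Weyl module of highest weight $x-\delta$, and $\Delta(x)$ is a constant multiple of $\prod_{i<j}(x_i-x_j)$. By (R1), symmetric polynomials define elements of the Grothendieck ring, and $\widehat s_x=s_x/\Delta(x)$ is a probability measure on simple modules. We denote this measure by $\Lambda(x,\cdot)$. The Steinberg module $\St$ has character $s_{\ell\delta}$, and the definition of $s_x$ gives
\begin{equation}\label{eq:factor}
s_{\ell\gamma}(z_1,\dots,z_n)=s_\gamma(z_1^\ell,\dots,z_n^\ell)\;s_{\ell\delta}(z_1,\dots,z_n).
\end{equation}

It is convenient to rescale time by $n$. Let $P_b(m)=e^{-b}b^m/m!$, with $P_b(m)=0$ for $m<0$, and set
\[
\Phi_b=e^{nb(\widehat\VV-1)}=\prod_{i=1}^ne^{b(z_i-1)}.
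\]
Multiplying the numerator of $s_x$ by this product gives
\begin{equation}\label{eq:W}
\widehat s_x\,\Phi_b=\sum_y\Wf_b(x,y)\,\widehat s_y,\qquad
\Wf_b(x,y)=\frac{\Delta(y)}{\Delta(x)}\det\big(P_b(y_i-x_j)\big).
\end{equation}
By Pieri's rule, $\Wf_b$ is a Markov semigroup on configurations. We call it the \emph{Weyl chain}, and write $\omega_a=\Wf_a(\delta,\cdot)$. Equation \eqref{eq:W} says that
\begin{equation}\label{eq:inter}
\Lambda\Hf_{nb}=\Wf_b\Lambda,\qquad\text{and in particular}\qquad \Phi_a=\omega_a\Lambda .
\end{equation}

\begin{example}
For $n=2$, the quantity $i=x_1-x_2-1$ jumps to $i\pm1$ with probability $\frac12\big(1\pm\frac1{i+1}\big)$. This is the tensor walk for $\mathsf{SU}_2(\CC)$. The kernel $\Lambda$ folds it onto the finite chains for $\SL_2(p)$ and $\fu_\xi(\fsl_2)$ studied in \cite{BDLT}.
\end{example}

\subsection{Starting at the Steinberg module}
Modular chains are usually not reversible, but a version of the familiar $\ell_2$ bound survives.

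\begin{lemma}\label{L:l2}
Let $\GG$ be a finite group, and let $f$ be a probability measure on its simple $\kk\GG$-modules, regarded as a combination of Brauer characters. Then
\[
\|f-\pi\|^2\le\sum_{g\ne1,\ g\ p\text{\rm-regular}}|f(g)|^2 .
\]
\end{lemma}

\begin{proof}
The Brauer character of $\pi$ is the indicator function of the identity, and $f(1)=1$. Let $f^\circ$ agree with $f$ on the $p$-regular elements other than $1$, and vanish elsewhere. Expand $f^\circ=\sum_\chi c_\chi\chi$ in ordinary irreducible characters. Restricted to $p$-regular elements, $f^\circ$ becomes $f-\pi$, and each $\chi$ becomes the class of a module of dimension $\chi(1)$. Therefore
\[
\|f-\pi\|\le\sum_\chi|c_\chi|\chi(1)\le|\GG|^{1/2}\Big(\sum_\chi|c_\chi|^2\Big)^{1/2}=\Big(\sum_g|f^\circ(g)|^2\Big)^{1/2}.\qedhere
\]
\end{proof}

\begin{prop}\label{P:St}
For $\GL_n(q)$, $\fgl_n$ and $\fu_\xi(\fsl_n)$, and all $b>0$,
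\[
\|\widehat\St\,\Phi_b-\pi\|^2\le\Big(\sum_{k\in\ZZ}e^{-16bk^2/(\ell+1)^2}\Big)^n-1 .
\]
\end{prop}

\begin{proof}
If $z_j=e^{2\pi i\theta_j}$ with $\theta\in(-\frac12,\frac12]^n$, then
\begin{equation}\label{eq:gauss}
|\Phi_b(z)|^2=\exp\Big(-4b\sum_j\sin^2(\pi\theta_j)\Big)\le e^{-16b|\theta|^2}.
\end{equation}

Consider first $\GL_n(q)$. By (R3), $|\widehat\St(g)|^2$ is the proportion of rational maximal tori that contain the semisimple element $g$. So Lemma \ref{L:l2} bounds $\|\widehat\St\,\Phi_b-\pi\|^2$ by the average, over these tori, of the sum of $|\Phi_b(g)|^2$ over the elements $g\ne1$ of the torus. For a fixed torus there is a permutation $\sigma$ such that the lifted eigenvalues of its elements satisfy $z_j^q=z_{\sigma(j)}$. Thus
\[
k=(q\theta_j-\theta_{\sigma(j)})_{j}\in\ZZ^n .
\]
The map $g\mapsto k$ is injective, and $|k|\le(q+1)|\theta|$. Summing \eqref{eq:gauss} over $k\ne0$ gives the bound.

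In the other two cases, (R2) shows that $\widehat\St\,\Phi_b$ is a mixture of normalized baby Verma modules, whose highest weight is $(\ell-1)\delta$ plus a vector of $n$ independent Poisson variables of mean $b$. Replacing that vector by a uniform element of $(\ZZ/\ell\ZZ)^n$ gives $\pi$. By Cauchy--Schwarz and Parseval on $(\ZZ/\ell\ZZ)^n$, the squared $\ell_1$ distance between the two vectors is at most $\sum|\Phi_b(z)|^2$, summed over $\theta\ne0$ with $k=\ell\theta\in\ZZ^n$. Now apply \eqref{eq:gauss} again.
\end{proof}

\begin{remark}\label{R:naive}
From the Steinberg module, then, a time $t=nb$ of order $n\ell^2\log n$ suffices. This is $o(T)$. The proof also shows that $|\Phi_b(g)|^2\le e^{-16b/(q+1)^2}$ for every semisimple $g\ne1$. Applying Lemma \ref{L:l2} directly to $\Phi_b$ therefore gives the bound of order $n^3q^2\log q$ mentioned in the Introduction.
\end{remark}

\section{The Weyl chain and Charlier polynomials}\label{charlier}

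\subsection{Transition probabilities}
Let $e_k=e_k^a$ be the orthonormal Charlier polynomials in $L^2(P_a)$. Their generating function is
\[
E_w(m)=e^{-w\sqrt a}\,(1+w/\sqrt a)^m=\sum_{k\ge0}e_k(m)\frac{w^k}{\sqrt{k!}},\qquad\langle E_w,E_{w'}\rangle=e^{w\overline{w'}} .
\]
Differentiating in $w$ gives the recurrence
\begin{equation}\label{eq:rec}
(m-a)\,e_k=\sqrt{a(k+1)}\,e_{k+1}+k\,e_k+\sqrt{ak}\,e_{k-1}.
\end{equation}
For independent Poisson variables $X,X'$ of means $a,b$, define
\[
J:L^2(P_a)\to L^2(P_{a+b}),\qquad Jf(y)=\EE\big(f(X)\mid X+X'=y\big).
\]
The conditional law of $X$ is binomial, so $JE^a_w=E^{a+b}_{rw}$, where $r=\sqrt{a/(a+b)}$. Hence
\begin{equation}\label{eq:J}
Je_k^a=r^ke_k^{a+b}.
\end{equation}

Give functions on configurations the inner product with weight $P_a(x)=\prod_jP_a(x_j)$. For $n$-element subsets $S$ of $\ZZ_{\ge0}$, the determinants $e_S(x)=\det(e_k(x_j))_{k\in S}$ form an orthonormal basis. Let $S_0=\{0,\dots,n-1\}$ and $\Omega_a=e_{S_0}$. Put $\deg S=\sum_{k\in S}k-\binom n2$, and let $\mathbf J$ be the operator with
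\[
\mathbf J\,e^a_S=r^{\deg S}e_S^{a+b}.
\]
Equivalently, $\mathbf J=r^{-\binom n2}J^{\otimes n}$ on antisymmetric functions.

\begin{lemma}\label{L:transfer}
We have $\omega_a(x)=\Omega_a(x)^2P_a(x)$. For every bounded function $F$ on configurations,
\[
\sum_xF(x)\,\omega_a(x)\,\Wf_b(x,y)=\Omega_{a+b}(y)\;\mathbf J(F\Omega_a)(y)\;P_{a+b}(y).
\]
\end{lemma}

\begin{proof}
The ratio $P_a(m-k)/P_a(m)$ is a polynomial of degree $k$ in $m$. So \eqref{eq:W} shows that $\omega_a$ is proportional to $\Delta^2P_a$. As $\Omega_a$ is a multiple of $\Delta$ with norm one, the first claim follows.

The left side of the second claim is then a constant times
\[
\Omega_{a+b}(y)\sum_xF(x)\Omega_a(x)P_a(x)\det\big(P_b(y_i-x_j)\big).
\]
Extend $F\Omega_a$ antisymmetrically and expand the determinant. The sum becomes $P_{a+b}(y)\,J^{\otimes n}(F\Omega_a)(y)$. Taking $F=1$ identifies the constant.
\end{proof}

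\subsection{Multiplication by a phase}
Let $U$ be multiplication by $e^{i\theta m}$ on $L^2(P_a)$, with matrix entries $U_{jk}=\langle Ue_k,e_j\rangle$. Put
\[
\alpha=(e^{i\theta}-1)\sqrt a,\qquad |\alpha|^2=4a\sin^2(\theta/2).
\]
Define $Be_k=\sqrt k\,e_{k-1}$ and $N=B^*B$, so that $Ne_k=ke_k$. The unitary displacement operators $D(\beta)=\exp(\beta B^*-\bar\beta B)$ satisfy \cite{CG}
\[
D(\beta)E_w=e^{-|\beta|^2/2-\bar\beta w}E_{w+\beta},\qquad D(\beta)^*BD(\beta)=B+\beta .
\]
Evaluating both sides on $E_w$ shows that
\begin{equation}\label{eq:U}
U=e^{ia\sin\theta}\,D(\alpha)\,e^{i\theta N}.
\end{equation}
The next lemma shows that the behavior of $U$ on the first $n$ basis vectors changes at $|\alpha|^2=4n$. For $\theta=2\pi/\ell$ and $t=na$, this is the time $t=T$.

\begin{lemma}\label{L:U}
\begin{itemize}
\item[{\rm(a)}] For $h>0$,
\[
\sum_{j,k\ge0}e^{-h(j+k)}|U_{jk}|^2=\frac{\exp\big(-|\alpha|^2\tanh(h/2)\big)}{1-e^{-2h}} .
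\]
\item[{\rm(b)}] If $|\alpha|^2\ge n$, then $\big|\sum_{k<n}U_{kk}\big|\le C\log n$, with $C$ absolute.
\item[{\rm(c)}] If $0<\varepsilon<1$, $|\alpha|^2\le4(1-\varepsilon)n$, and $n$ is large in terms of $\varepsilon$, then
\[
\sum_{j,k<n}|U_{jk}|^2\ge\varepsilon^2n/800 .
\]
\end{itemize}
\end{lemma}

\begin{proof}
(a) Put $R=e^{-h}$. By \eqref{eq:U} and integration in polar coordinates, the sum equals
\[
\frac1\pi\int_\CC\big\|R^{N/2}D(\alpha)E_{\sqrt R\,w}\big\|^2e^{-|w|^2}d^2w .
\]
Since $R^{N/2}E_w=E_{\sqrt R\,w}$, the integrand is
\[
\exp\Big(-(1-R)|\alpha|^2-2\sqrt R\,(1-R)\operatorname{Re}(\bar\alpha w)-(1-R^2)|w|^2\Big).
\]
This Gaussian integral equals $(1-R^2)^{-1}\exp\big(-|\alpha|^2(1-R)/(1+R)\big)$, as claimed.

(b) Compare coefficients in
\[
\langle D(\alpha)E_w,E_{w'}\rangle=\exp\big(-|\alpha|^2/2-\bar\alpha w+\alpha\overline{w'}+w\overline{w'}\big).
\]
This gives $\langle D(\alpha)e_k,e_k\rangle=e^{-|\alpha|^2/2}L_k(|\alpha|^2)$, where $L_k$ is the Laguerre polynomial. The generating function of these numbers is
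\[
G(v)=\frac1{1-v}\exp\Big(-\frac{|\alpha|^2}2\cdot\frac{1+v}{1-v}\Big).
\]
Up to a phase, $\sum_{k<n}U_{kk}$ is the coefficient of $v^{n-1}$ in $G(e^{i\theta}v)/(1-v)$. On the circle $|v|=1-1/n$ we have $\operatorname{Re}\frac{1+v}{1-v}\ge\frac1{n|1-v|^2}$. So on this circle $|G|\le\sup_{y>0}ye^{-y^2/2}\le1$. The mean of $|1-v|^{-1}$ on the circle is $O(\log n)$, and Cauchy's formula gives (b).

(c) Let $\Pi$ be the orthogonal projection onto the span of $e_0,\dots,e_{n-1}$. By \eqref{eq:U}, the sum is the squared Hilbert--Schmidt norm of $\Pi D(\alpha)\Pi$. In the unit vector $D(\beta)e_k$, the operator $N$ has mean $k+|\beta|^2$ and variance $(2k+1)|\beta|^2$. Take $\beta=\pm\alpha/2$ and $0\le k\le\varepsilon^2n/200$. The mean is then at most $(1-\varepsilon/2)n$, and Chebyshev's inequality gives
\[
\|(1-\Pi)D(\pm\alpha/2)e_k\|^2\le\frac{(2k+1)n}{(\varepsilon n/2)^2}\le\frac1{16}
\]
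for large $n$. The vectors $v_k=D(-\alpha/2)e_k$ are orthonormal, and $D(\alpha)v_k=D(\alpha/2)e_k$. Hence $\|\Pi D(\alpha)\Pi v_k\|\ge1-\frac14-\frac14$ for at least $\varepsilon^2n/200$ values of $k$.
\end{proof}

\section{Proof of Theorem \ref{T:upper}}\label{upper}

We split the time as $t=n(a+b)$. At time $na$ we keep only the configurations in $(\ell\ZZ)^n$, and show that the remaining time $nb$ erases the effect of doing so.

We may assume $\varepsilon\le1$. Constants $C_i,c_i>0$ depend only on $\varepsilon$. Put
\[
\tau=\frac{nt}T=\frac tn\sin^2(\pi/\ell),\qquad\text{so that}\qquad\tau\ge(1+\varepsilon)n .
\]
Choose $h=h(\varepsilon)>0$ so small that
\begin{equation}\label{eq:h}
2e^{-h}\tanh(h/2)\ge h\,\frac{1+\varepsilon/2}{1+\varepsilon},
\end{equation}
and set $a=e^{-h}t/n$ and $b=(1-e^{-h})t/n$. Thus $r^2=e^{-h}$. Define a nonnegative measure on configurations by
\[
\omega^*(x)=\begin{cases}\ell^n\,\omega_a(x)&\text{if } x\in(\ell\ZZ)^n,\\0&\text{otherwise.}\end{cases}
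\]

\begin{prop}\label{P:thin}
The $\ell_1$ distance $\eta=\sum_y|(\omega^*\Wf_b)(y)-\omega_{a+b}(y)|$ is at most $C_1e^{-c_1\tau}$.
\end{prop}

\begin{proof}
Let $U^{(m)}$ be the operator $U$ for $\theta=2\pi m/\ell$, and let $\alpha_m$ be its parameter. The sum $\sum_{m=0}^{\ell-1}U^{(m)}$ is multiplication by $\ell$ times the indicator function of $\ell\ZZ$. So Lemma \ref{L:transfer} and \eqref{eq:J} give
\[
(\omega^*\Wf_b)(y)=\Omega_{a+b}(y)\,\det\big(g_k(y_j)\big)_{k<n}\,P_{a+b}(y),
\]
where
\[
g_k=e_k^{a+b}+\sum_{m=1}^{\ell-1}r^{-k}JU^{(m)}e_k^a .
\]
By Cauchy--Schwarz, $\eta\le\|\det(g_k)-\Omega_{a+b}\|$. Expand the determinant multilinearly. By Hadamard's inequality, the norm of $\det(f_k(y_j))$ is at most $\prod_k\|f_k\|$. It follows that
\begin{equation}\label{eq:eta}
\eta\le\exp\Big(\sum_{k<n}\|g_k-e_k^{a+b}\|\Big)-1 .
\end{equation}

By \eqref{eq:J} and Lemma \ref{L:U}(a),
\begin{equation}\label{eq:HS}
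\sum_{k<n}\|r^{-k}JU^{(m)}e_k^a\|^2=\sum_{k<n}\sum_{j\ge0}e^{-h(j-k)}|U^{(m)}_{jk}|^2
\le\frac{\exp\big(2hn-|\alpha_m|^2\tanh(h/2)\big)}{1-e^{-2h}} .
\end{equation}
Let $m'=\min(m,\ell-m)$. We have $\sin^2(\pi m/\ell)\ge\frac{m'+1}2\sin^2(\pi/\ell)$. Indeed this is an equality for $m'=1$, and for $m'\ge2$ it follows from $\sin(\pi m/\ell)\ge2m'/\ell\ge\frac{2m'}\pi\sin(\pi/\ell)$. Hence $|\alpha_m|^2\ge2(m'+1)e^{-h}\tau$. Using \eqref{eq:h} and $n\le\tau/(1+\varepsilon)$, we obtain
\[
2hn-|\alpha_m|^2\tanh(h/2)\le\frac{h\tau}{1+\varepsilon}\Big(2-(m'+1)(1+\varepsilon/2)\Big)\le-\frac{m'h\varepsilon\tau}2 .
\]
So by \eqref{eq:HS} and Cauchy--Schwarz, the sum in \eqref{eq:eta} is at most
\[
\frac{2\sqrt n}{\sqrt{1-e^{-2h}}}\sum_{m'\ge1}e^{-m'h\varepsilon\tau/4}.
\]
Since $2\le n\le\tau$, the proposition follows.
\end{proof}

We can now finish the proof of the theorem. By \eqref{eq:W} and \eqref{eq:factor},
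\[
\omega^*\Wf_b\Lambda=\sum_\gamma\omega^*(\ell\gamma)\;\widehat s_\gamma(z_1^\ell,\dots,z_n^\ell)\;\widehat\St\,\Phi_b .
\]
By (R1), each $\widehat s_\gamma(z_1^\ell,\dots,z_n^\ell)$ is the normalized class of an actual module. Multiplication by it therefore fixes $\pi$ and does not increase the norm. The total mass of $\omega^*$ is that of $\omega^*\Wf_b$, and so lies within $\eta$ of $1$. Consequently, by \eqref{eq:d} and \eqref{eq:inter},
\begin{equation}\label{eq:final}
2d(t)=\|\omega_{a+b}\Lambda-\pi\|\le2\eta+(1+\eta)\,\|\widehat\St\,\Phi_b-\pi\| .
\end{equation}
Finally $(\ell+1)\sin(\pi/\ell)\le3\pi/2$, so $b/(\ell+1)^2\ge(1-e^{-h})\tau/23$. Proposition \ref{P:St} now gives
\[
\|\widehat\St\,\Phi_b-\pi\|^2\le\exp\big(C_2ne^{-c_2\tau}\big)-1\le C_3e^{-c_3\tau},
\]
again because $n\le\tau$. Together with \eqref{eq:final} and Proposition \ref{P:thin}, this proves Theorem \ref{T:upper}. \qed

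\section{Proof of Theorem \ref{T:cutoff}}\label{lower}

\subsection{Introduction}
The case $u>1$ follows from Theorem \ref{T:upper}. For $u<1$ we use the statistic
\[
Z(x)=\sum_{j=1}^ne^{2\pi ix_j/\ell}.
\]
Section \ref{6a} shows that $|Z|^2$ has mean about $n$ well after time $T$, and a smaller mean before time $T$. Section \ref{6b} shows that $|Z(x)|$ can be read off from any composition factor of the Weyl module $s_x$. One observation of $|Z|$ does not separate the two cases with high probability, so in Section \ref{6c} we average over many observations along the path of the chain.

\subsection{The statistic on the Weyl chain}\label{6a}
Let $x(u)$ be the state of the Weyl chain started at $\delta$ at time $a=uT/n$, and write $Z_u=Z(x(u))$.

\begin{prop}\label{P:Z}
Fix $0<\varepsilon<\frac14$ and $\frac12\le u<u'$. As $n\to\infty$, the following hold uniformly in $\ell$.
\begin{itemize}
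\item[{\rm(i)}] If $u\le1-\varepsilon$, then $\EE|Z_u|^2\le(1-\varepsilon^2/1000)\,n$. If $u\ge2$, then $\EE|Z_u|^2=n+o(n)$.
\item[{\rm(ii)}] $\EE|Z_u|^4\le C_0n^2$ for an absolute constant $C_0$.
\item[{\rm(iii)}] $\operatorname{Cov}(|Z_u|^2,|Z_{u'}|^2)=o(n^2)$.
\item[{\rm(iv)}] With probability tending to $1$, $x_1(u)-x_n(u)=O(n\ell)$.
\end{itemize}
\end{prop}

\begin{proof}
Take $\theta=2\pi/\ell$, so that $|\alpha|^2=4un$. Multiplication by $Z$ acts on the determinants $e_S$ by the product rule:
\begin{equation}\label{eq:Ze}
Z\,e_S=c_S\,e_S+\sum_{k\in S,\ j\notin S}\pm\,U_{jk}\;e_{(S\smallsetminus\{k\})\cup\{j\}},\qquad c_S=\sum_{k\in S}U_{kk}.
\end{equation}
By Lemma \ref{L:U}(b), $\EE Z_u=c_{S_0}=O(\log n)$.

(i) By \eqref{eq:Ze} and the unitarity of $U$,
\[
\EE|Z_u|^2=\|Z\Omega_a\|^2=|c_{S_0}|^2+n-\sum_{j,k<n}|U_{jk}|^2 .
\]
For $u\le1-\varepsilon$, apply Lemma \ref{L:U}(c). For $u\ge2$, Lemma \ref{L:U}(a) with $h=1$ bounds the last sum by $2\exp(2n-8n\tanh\frac12)$, which tends to $0$.

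(ii) Let $f(m)$ be $\cos(\theta m)$ or $\sin(\theta m)$, and let $\Pi$ be as in Lemma \ref{L:U}. By the Cauchy--Binet formula,
\[
\EE\exp\Big(v\sum_jf(x_j(u))\Big)=\det\big(\Pi e^{vf}\Pi\big),
\]
the determinant being taken on the range of $\Pi$. For complex $|v|\le\frac14$ we have $\|\Pi(e^{vf}-1)\Pi\|<\frac12$. So the determinant has an analytic logarithm of modulus at most $n$ on this disc. By Cauchy's estimates, the cumulants of $\operatorname{Re}Z_u$ and $\operatorname{Im}Z_u$ of orders two and four are $O(n)$. The means are $O(\log n)$, and (ii) follows.

(iii) Let $F=|Z|^2$, $a'=u'T/n$ and $r=\sqrt{u/u'}<1$. In Lemma \ref{L:transfer}, the term $S=S_0$ gives the product of the means. Hence
\[
\operatorname{Cov}(|Z_u|^2,|Z_{u'}|^2)=\sum_{S\ne S_0}r^{\deg S}\,\langle F\Omega_a,e^a_S\rangle\,\langle e_S^{a'},F\Omega_{a'}\rangle .
\]
By (ii), both $F\Omega_a$ and $F\Omega_{a'}$ have norm at most $\sqrt{C_0}\,n$. The terms with $\deg S>D$ thus contribute at most $C_0r^Dn^2$. The number of $S$ with $\deg S\le D$ is bounded in terms of $D$. So it suffices to show that
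\[
\langle F\Omega_a,e_S\rangle=\langle Ze_{S_0},Ze_S\rangle=O(\log n)\qquad\text{for all } S\ne S_0 .
\]
Compare the two expansions \eqref{eq:Ze}. If $|S\smallsetminus S_0|\ge3$, they have no basis vector in common. If $|S\smallsetminus S_0|=2$, they have four, each contributing at most $1$. If $S=(S_0\smallsetminus\{k_0\})\cup\{j_0\}$, the inner product has modulus at most
\[
|c_{S_0}|+|c_S|+\sum_j|U_{jk_0}||U_{jj_0}|+\sum_k|U_{j_0k}||U_{k_0k}|\le2|c_{S_0}|+4 .
\]
This proves (iii).

(iv) Put $M=2\sqrt{2an}+2n$, which is $O(n\ell)$. By \eqref{eq:rec}, $\|(m-a)^ne_k\|\le M^n$ for $k<n$. Therefore
\[
\EE\sum_j(x_j(u)-a)^{2n}=\sum_{k<n}\|(m-a)^ne_k\|^2\le nM^{2n}.
\]
So $\max_j|x_j(u)-a|\le2M$, except with probability at most $n4^{-n}$.
\end{proof}

\subsection{The statistic on simple modules}\label{6b}
Let $X=\ZZ^n/\ZZ(1,\dots,1)$ be the weight lattice of $\SL_n$. For $\lambda\in X$, put
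\[
Y(\lambda)=|Z(\lambda+\delta)|,\qquad\spr(\lambda)=\max_j\lambda_j-\min_j\lambda_j .
\]
Both are well defined on $X$. The function $Y$ is unchanged by permuting the coordinates of $\lambda+\delta$, and by translating by $\ell X$. It satisfies
\begin{equation}\label{eq:lip}
|Y(\lambda)-Y(\mu)|\le2\pi n\,\spr(\lambda-\mu)/\ell .
\end{equation}
By (R4), each simple $\As$-module is $L=L(\nu)$ for a unique $\ell$-restricted weight $\nu$. We set $Y(L)=Y(\nu)$.

\begin{lemma}\label{L:link}
Suppose that $\Lambda(x,L)>0$. In cases {\rm(a)} and {\rm(b)} of Theorem {\rm\ref{T:cutoff}}, $Y(L)=|Z(x)|$. In case {\rm(c)},
\[
\big|Y(L)-|Z(x)|\big|\le\frac{45n^2}p\Big(1+\frac{x_1-x_n}{q-1}\Big).
\]
\end{lemma}

\begin{proof}
Cases (a) and (b) are immediate from the linkage principle and the tensor product theorem (R4). Case (c) takes two steps. Write $\chi(\lambda)$ for the Weyl character of an arbitrary $\lambda\in X$, and $L(\mu)$ for the simple modules of the algebraic group.

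\smallskip\emph{Step 1. If $\ch L(\mu)$ has nonzero coefficient in $\chi(\lambda)$, then $|Y(\mu)-Y(\lambda)|\le38n^2/p$.}

Let $q'=q/p$. By (R5) and (R4), we can write $\mu=\mu'+q'\mu''$, where $\mu'$ is $q'$-restricted and $\ch L(\mu'')$ occurs in $\chi(\nu)$ for some $\nu$ with $\spr(\lambda-\mu'-q'\nu)\le2nq'$. By linkage, $q'(\mu''+\delta)$ is congruent modulo $qX$ to a permutation of $q'(\nu+\delta)$. Now $\mu+\delta$ differs from $q'(\mu''+\delta)$ by $\mu'-(q'-1)\delta$, whose spread is at most $2nq'$. Likewise $\lambda+\delta$ differs from $q'(\nu+\delta)$ by a weight of spread at most $4nq'$. So \eqref{eq:lip} bounds $|Y(\mu)-Y(\lambda)|$ by $12\pi n^2q'/q\le38n^2/p$.

\smallskip\emph{Step 2. If $L$ is a composition factor of the restriction of $L(\mu)$ to $\SL_n(q)$, then}
\[
|Y(L)-Y(\mu)|\le\frac{45n^2}p\cdot\frac{\spr(\mu)}{q-1}.
\]
We use induction on $\spr(\mu)$. If $\mu$ is $q$-restricted, there is nothing to prove. Otherwise write $\mu=\mu^0+q\mu^1$, with $\mu^0$ restricted and $\mu^1$ dominant and nonzero. On $\SL_n(q)$, the module $L(\mu)$ is isomorphic to $L(\mu^0)\otimes L(\mu^1)$. Hence $L$ occurs in the restriction of some composition factor $L(\kappa)$ of this tensor product, and
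\[
\spr(\kappa)\le\spr(\mu^0)+\spr(\mu^1)=\spr(\mu)-(q-1)\spr(\mu^1).
\]
The character $\ch L(\kappa)$ occurs in $\chi(\mu^0)\ch L(\mu^1)=\sum_\beta\chi(\mu^0+\beta)$, where $\beta$ runs over the weights of $L(\mu^1)$ with multiplicity. So it occurs in one of the terms $\chi(\mu^0+\beta)$. We have $\spr(\beta)\le\spr(\mu^1)$ and $Y(\mu^0)=Y(\mu)$. Step 1 and \eqref{eq:lip} therefore give
\[
|Y(\kappa)-Y(\mu)|\le\frac{38n^2}p+\frac{2\pi n\spr(\mu^1)}q\le\frac{45n^2}p\,\spr(\mu^1).
\]
Applying the induction hypothesis to $\kappa$ completes Step 2.

\smallskip
Every composition factor $L(\mu)$ of the Weyl module $s_x$ has $\spr(\mu)\le x_1-x_n$. The two steps together prove the lemma.
\end{proof}

By Proposition \ref{P:Z}(iv), the error in Lemma \ref{L:link} at $x=x(u)$ is $O(n^3/p)$ with probability tending to $1$. This is $o(\sqrt n)$ when $p\ge n^3$, which is all that will be used.

\begin{remark}\label{R:prime}
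If $q=p$, linkage gives Step 1 with no error. The total error is then at most $2\pi n(x_1-x_n)/(p(p-1))=O(n^2/p)$. So the condition $p/n^{3/2}\to\infty$ suffices.
\end{remark}

\subsection{Completion of the proof}\label{6c}
As $d$ is non-increasing, it suffices to show that $d((1-2\varepsilon)T)\to1$ for fixed $0<\varepsilon<\frac14$. Fix an integer $R$. Let $u_0$ be either $1-2\varepsilon$ or $2$, and put $u_i=u_0+i\varepsilon/R$. Let $L_i$ be the state at time $u_iT$ of the tensor product chain started at the trivial module. We use the test statistic
\[
\Sigma=\frac1{Rn}\sum_{i=1}^RY(L_i)^2 .
\]

The intertwining \eqref{eq:inter} lets us construct $(L_i)$ together with the Weyl chain $(x(u_i))$, as in \cite{DF}. Put $b=\varepsilon T/(Rn)$. Draw $x(u_0)$, and then draw $L_0$ from $\Lambda(x(u_0),\cdot)$. At step $i$, draw $L_i$ from $\Hf_{nb}(L_{i-1},\cdot)$. Then draw $x(u_i)=y$ with probability proportional to $\Wf_b(x(u_{i-1}),y)\Lambda(y,L_i)$. By \eqref{eq:inter} and induction, the conditional law of $L_i$ given $x(u_0),\dots,x(u_i)$ is $\Lambda(x(u_i),\cdot)$, and both chains have the correct laws.

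Lemma \ref{L:link} and Proposition \ref{P:Z} now show that $\Sigma-\Sigma'\to0$ in probability, where
\[
\Sigma'=\frac1{Rn}\sum_{i=1}^R|Z_{u_i}|^2 .
\]
Put $\eta_0=\varepsilon^2/1000$. By Proposition \ref{P:Z}, the mean of $\Sigma'$ is at most $1-\eta_0$ if $u_0=1-2\varepsilon$, and tends to $1$ if $u_0=2$. In both cases its variance is at most $C_0/R+o(1)$. By Chebyshev's inequality, the probabilities of the event $\{\Sigma\le1-\eta_0/2\}$ in the two cases differ by at least $1-32C_0/(R\eta_0^2)-o(1)$.

In both cases, $(L_1,\dots,L_R)$ is obtained from $L_0$ by the same Markov kernel. So the two laws of $L_0$ are at least this far apart in total variation, and
\[
d((1-2\varepsilon)T)+d(2T)\ge1-\frac{32C_0}{R\eta_0^2}-o(1).
\]
By Theorem \ref{T:upper}, $d(2T)\to0$. Since $R$ is arbitrary, Theorem \ref{T:cutoff} follows. \qed

\subsection{The lazy chain}
The chains in \cite{BDLT} are run in discrete time, with holding probability $\frac12$ when there is a parity problem.

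\begin{cor}\label{C:lazy}
Under the hypotheses of Theorem {\rm\ref{T:cutoff}}, the lazy chain $\frac12(\mathrm I+\Kf)$ has a cutoff at $2T$ steps.
\end{cor}

\begin{proof}
Let $\bar d(2t)$ be the distance after $2t$ lazy steps. The number of moves made has the binomial law $\mathrm{Bin}(2t,\frac12)$. Its value at $m$ is $P_t(m)P_t(2t-m)/P_{2t}(2t)\le CP_t(m)$, with $C$ absolute. Comparing overlaps with $\pi$ gives $1-\bar d(2t)\le C(1-d(t))$, which proves the lower bound.

By Wiener's Tauberian theorem, the translates of a Gaussian span a dense subspace of $L^1(\mathbb R)$. Combine this with the local central limit theorem. For each $\eta>0$ we obtain finitely many reals $c_i,y_i$ such that $\mathrm{Bin}(2t,\frac12)$ is within $\eta$ of $\sum_ic_iP_{t+y_i\sqrt t}$ in $\ell_1$ for all large $t$. Then $\bar d(2t)\le\eta+\sum_i|c_i|\,d(t+y_i\sqrt t)$, which proves the upper bound.
\end{proof}

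\section{Appendix. Background on modular representation theory}\label{append}

We refer to Jantzen \cite{Ja} for algebraic groups and their Frobenius kernels, and to Humphreys \cite{Hu} for the finite groups. For quantum groups see \cite[Ch.~II.H]{Ja} and \cite{Lu}. In settings (G) and (L), the algebra $\As$ acts on every rational module for the algebraic group $\GL_n$. In setting (Q), it acts on every finite-dimensional type $1$ module for Lusztig's quantum group. We call these \emph{ambient modules}. A dominant weight $\nu$ is \emph{$\ell$-restricted} if $\nu_j-\nu_{j+1}<\ell$ for all $j$.

\medskip\noindent(R1) \emph{Characters.} The class of an ambient module is determined by its character. Restriction therefore gives a ring homomorphism from symmetric polynomials in $z_1,\dots,z_n$ to the Grothendieck ring of $\As$. Both $s_x(z_1,\dots,z_n)$ and $s_x(z_1^\ell,\dots,z_n^\ell)$ are characters of ambient modules, namely a Weyl module and a Frobenius twist of one. In setting (G), the Brauer character of a module is its character evaluated at the lifted eigenvalues.

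\medskip\noindent(R2) \emph{Baby Verma modules.} Let $\As$ be $\fu(\fgl_n)$ or $\fu_\xi(\fsl_n)$. For each weight $\mu$ modulo $\ell$, let $\mathsf Z(\mu)$ be the module induced from the corresponding one-dimensional module for the Borel subalgebra. It has dimension $\ell^{n(n-1)/2}$, and $\St\cong\mathsf Z((\ell-1)\delta)$; see \cite[II.3.18, II.9]{Ja} and \cite{Lu}. Induction is exact, so the tensor identity gives
\[
[\mathsf Z(\mu)\otimes\VV]=\sum_{j=1}^n[\mathsf Z(\mu+\epsilon_j)],
\]
where $\epsilon_1,\dots,\epsilon_n$ are the weights of $\VV$. Inducing the regular module of the Borel subalgebra shows that $\pi$ is the average of the $\widehat{\mathsf Z(\mu)}$.

\medskip\noindent(R3) \emph{The Steinberg character.} For semisimple $g\in\GG=\GL_n(q)$, we have $|\St(g)|=|\mathsf C_\GG(g)|_p$. A connected reductive group $\mathbf H$ over $\mathbb F_q$ has exactly $|\mathbf H(\mathbb F_q)|_p^2$ rational maximal tori \cite[Thms.~6.5.9 and 3.4.1]{Ca}. Applied to the centralizer of $g$, this shows that $|\St(g)|^2$ is the number of rational maximal tori containing $g$.

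\medskip\noindent(R4) \emph{Simple modules and linkage.} Let $\As$ be as in Theorem \ref{T:cutoff}. The simple ambient modules $L(\nu)$, with $\nu\in X$ $\ell$-restricted, restrict to a complete set of simple $\As$-modules. If $\mu^0$ is $\ell$-restricted and $\mu^1$ is dominant, then $L(\mu^0+\ell\mu^1)$ is the tensor product of $L(\mu^0)$ with a Frobenius twist of the simple module of highest weight $\mu^1$. For the algebraic group this holds with $\ell$ any power of $p$. The twisted factor is trivial on $\As$ in cases (a) and (b). In case (c) it restricts to $L(\mu^1)$. See \cite[II.3.15--3.17]{Ja}, \cite[Ch.~2]{Hu} and \cite{Lu}.

If $\ch L(\mu)$ occurs in $\chi(\lambda)$, then $\mu+\delta$ is congruent to a permutation of $\lambda+\delta$. The congruence is modulo $pX$ for the algebraic group \cite[II.6.13]{Ja}, and modulo $\ell X$ for the quantum group \cite{An}.

\medskip\noindent(R5) \emph{Weyl characters and Frobenius twists.} Let $q'$ be a power of $p$, possibly $1$. For $\lambda\in X$, the baby Verma module for the corresponding Frobenius kernel, graded by $X$, has character \cite[II.9]{Ja}
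\[
e^\lambda\prod_{\beta>0}\frac{1-e^{-q'\beta}}{1-e^{-\beta}}=\sum_{\mu',\nu}m_{\mu',\nu}\,\ch L(\mu')\,e^{q'\nu}.
\]
Here $\beta$ runs over the positive roots, $\mu'$ is $q'$-restricted, and $m_{\mu',\nu}\ge0$. If $m_{\mu',\nu}>0$, then $\mu'+q'\nu$ is a weight of the left side, so $\spr(\lambda-\mu'-q'\nu)\le2nq'$. Multiplying by $e^{q'\delta}$ and antisymmetrizing gives
\[
\chi(\lambda)=\sum_{\mu',\nu}m_{\mu',\nu}\,\ch L(\mu')\;\chi(\nu)(z_1^{q'},\dots,z_n^{q'}).
\]

\end{document}
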